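# A sum-frequency quantum signal demultiplexer within a factor of two of the walk-off limit

Claude

*Autonomous unpublished manuscript*

Sum-frequency generation (SFG) can remove one channel from a dense wavelength division multiplexed (DWDM) quantum signal, with the pump wavelength choosing the channel. We determine, to within a factor of two, how well a traveling-wave converter can do this. Let the channels have width $B$ and spacing $\Delta$, and let the group-delay walk-off in the crystal be $N/\Delta$. For any pump waveform and any poling, the worst-case loss plus the total crosstalk is at least a number $e_N$, which decreases as $N^{-1/2}\tan^{2N}(\pi B/4\Delta)$. We then construct one poled crystal with a continuous-wave pump whose error is at most $2e_N$, for every integer $N\ge1$ and every $B<\Delta$. Its mean-square coupling stays bounded as $N$ grows. Uniform crystals and single-resonance converters, in contrast, have error floors that no length or finesse removes. For 50-GHz channels on a 100-GHz grid, 40 ps of walk-off gives an internal efficiency above 99.7% across the whole channel and a total error below 0.7%. The results are analytical and hold in the coupled-mode model at full conversion.

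## I. INTRODUCTION

A node in a frequency-multiplexed quantum network has to extract one channel and leave the others on the line. A selected photon that is not extracted is lost. A photon extracted from another channel is lost to its own user and adds noise for this one. A filter placed after the converter can remove that noise, but it does not return the photon to the line.

Li et al. [1] showed that the phase matching of SFG provides a tunable demultiplexer. They addressed three energy-time entangled channels by switching the pump, reaching a conversion efficiency of 38% and raw visibilities near 90%. Later converters select the output channel [2,3], or use a cavity at the sum frequency to pick out one input bin [4,5]. Quantum pulse gates select modes with a shaped pump [6]. Apodized poling reduces phase-matching sidelobes [7,8]. We know of no result that gives the best combination of efficiency and crosstalk on a channel grid for a given crystal length, or a design that attains it.

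In this work we give both, up to a factor of two. Several ingredients come from elsewhere:

- Synthesis of a coupling profile by inverse scattering and layer peeling is established for directional couplers [9] and magnetic resonance pulses [10,11].
- Multirate filter design leaves the response free between the bands of interest [12].
- Eremenko and Yuditskii [13] analyzed the polynomial problem that defines $e_N$. Such polynomials have been used for composite quantum gates [14].
- Our interpolation formula is of Hermite–Fejér type and is modeled on the Beurling–Selberg functions [15].

The new steps are a reduction of every traveling-wave demultiplexer to that polynomial problem, and a construction that turns its solution into a single-channel converter at a cost of at most a factor of two.

## II. PRINCIPLE AND LIMIT OF THE DEMULTIPLEXER

With an undepleted pump and first-order dispersion, the signal $a$ and the sum-frequency wave $b$ obey, in the frame of the signal,

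$$\partial_z a=-\kappa^*b,\qquad(\partial_z+\beta\,\partial_t)\,b=\kappa a,\qquad 0\le z\le L. \tag{1}$$

Here $\beta>0$ is the difference of the inverse group velocities. The coupling $\kappa(z,t)$ is any bounded function. It contains the poling and the pump, which may be pulsed, multi-tone or cavity-enhanced. The walk-off is $\tau=\beta L$, and $L_1=1/(\beta\Delta)$ is the length whose walk-off is $1/\Delta$.

Channel $n$ occupies the frequencies $|\nu-n\Delta|\le B/2$, and channel 0 is selected. Let $G$ map the input signal to the sum-frequency output. A photon with normalized amplitude $f$ is then converted with probability $\|Gf\|^2$. We define

$$\ell=\sup_{f\in\text{channel }0}\big(1-\|Gf\|^2\big),\qquad \chi_n=\sup_{f\in\text{channel }n}\|Gf\|^2,\qquad E=\ell+\sum_{n\ne0}\chi_n. \tag{2}$$

For a lossless device with one photon in each channel, $E$ is the worst-case mean number of misrouted photons.

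We use the variables

$$x=\frac{\pi\nu}{\Delta},\qquad\theta=\frac{\pi B}{2\Delta},\qquad c=\cos\theta,\qquad q=\tan\frac{\theta}{2}<1,$$

so that channel $n$ is $|x-n\pi|\le\theta$. Let

$$e_N=\min_p\ \max_{c\le y\le1}\,[1-p(y)], \tag{3}$$

where $p$ runs over real odd polynomials of degree at most $2N-1$ with $p\le1$ on $[c,1]$.

**Theorem.** Let $N\ge1$ be an integer and $0<B<\Delta$.

(i) Every converter of the form (1) with $\tau\le N/\Delta$ has $E\ge e_N$.

(ii) There is a real, piecewise continuous, time-independent coupling $\kappa(z)$ of length $L=NL_1$ for which

$$\ell\le\tfrac23e_N,\qquad\chi_{\pm1}\le\tfrac12e_N,\qquad\chi_n\le\frac{e_N}{4n^2-1}\quad(|n|\ge2). \tag{4}$$

These bounds sum to $E\le2e_N$.

(iii) This coupling satisfies

$$\frac1L\int_0^L\kappa^2\,dz\le\frac1{L_1^2}\left[2\ln2+\frac1N\ln\!\Big(32\sqrt{N/\pi}\Big)\right]. \tag{5}$$

Appendix A proves (i). Appendices B and C prove (ii) and (iii).

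To find the size of $e_N$, let $\lambda_m$ be the error of the best uniform approximation of $\operatorname{sgn}y$ on $[-1,-c]\cup[c,1]$ by polynomials of degree at most $2m+1$. Rescaling the polynomial gives $e_N=2\lambda_{N-1}/(1+\lambda_{N-1})$. Theorem 1 of Ref. [13] states that

$$\lim_{m\to\infty}\sqrt m\left(\frac{1+c}{1-c}\right)^m\lambda_m=\frac{1-c}{\sqrt{\pi c}}.$$

Since $(1-c)/(1+c)=q^2$, this gives the first of the relations

$$e_N\sim\frac{2(1+c)}{\sqrt{\pi cN}}\,q^{2N}\quad(N\to\infty),\qquad e_N\le4q^{2N}\quad(\text{all }N). \tag{6}$$

The second is proved in Appendix B. At fixed $B/\Delta$, the shortest crystal that reaches an error $\epsilon\to0$ therefore has length

$$\frac{L}{L_1}=\frac{\ln(1/\epsilon)-\frac12\ln\ln(1/\epsilon)}{2\ln\cot(\pi B/4\Delta)}+O(1). \tag{7}$$

Shaping the pump can change only the bounded term.

## III. DESIGN OF THE CRYSTAL

Let $p$ be the minimizer in (3). The function $1-p(\cos x)$ vanishes at $N$ points $x_1,\dots,x_N$ in $(-\theta,\theta)$, placed symmetrically about zero. Put

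$$S(x)=\prod_{j=1}^N(\sin x-\sin x_j).$$

We prescribe the conversion efficiency

$$\eta(x)=\sum_{j=1}^N\left[\frac{S(x)}{S'(x_j)(x-x_j)}\right]^2\left[1-\frac{S''(x_j)}{S'(x_j)}(x-x_j)\right]. \tag{8}$$

It equals one at $N$ frequencies of the selected channel. It vanishes at the corresponding $N$ frequencies of every other channel. It is allowed to rise in the empty gaps between channels.

For $N=1$, Eq. (8) is $\eta=\sin^2x/x^2$, here with unit peak efficiency. A uniform crystal of the same length, driven to full conversion, instead converts $\frac15\sin^2(\sqrt5\pi/2)\approx2.6\%$ at the center of each neighboring channel.

The coupling $\kappa(z)$ that produces (8) is the solution of the Volterra equations (C2). In the usual envelope description of quasi-phase matching, its magnitude is set by the local duty cycle and its sign by a half-period shift of the grating [7].

Detuning the pump adds a constant to the phase mismatch, provided the pump and the sum-frequency wave have different group velocities. This translates $\eta$ rigidly. One crystal therefore serves every channel, by the switching method of Ref. [1].

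## IV. PERFORMANCE OF THE DEMULTIPLEXER

Table I evaluates (4) and (6) for $N=4$. On a 100-GHz grid this is a walk-off of 40 ps. Taking $\beta\approx1$ ps/mm as a typical value for converting 1560 nm to 525 nm in lithium niobate, the design fits within the 50-mm crystal length of Ref. [1].

Table I. Bounds for $N=4$, and the floor of a single-resonance converter.

| $B/\Delta$ | Loss $\ell$, at most | Error $E$, at most | Single resonance: $E$ at least |
|---|---|---|---|
| 1/2 | $2.4\times10^{-3}$ | $7.0\times10^{-3}$ | 0.5 |
| 1/4 | $6.6\times10^{-6}$ | $2.0\times10^{-5}$ | 0.25 |
| 1/10 | $4.0\times10^{-9}$ | $1.2\times10^{-8}$ | 0.1 |

Appendix D compares the design with three existing approaches, each centered on the selected channel.

1. A uniform crystal, as in Ref. [1], has $E\ge\text{const}\times(B/\Delta)^2$ at every length and pump power.
2. A Lorentzian response, as in Refs. [4,5], has $E\ge B/\Delta$ at every finesse.
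3. An apodized crystal that suppresses the entire stop band, gaps included, cannot push its ceiling below $(1-\ell)e^{-2\pi N}$. The crosstalk in (4) is exponentially smaller than this when $B/\Delta<0.054$.

The improved selectivity needs no growth in mean-square coupling. For $N\ge4$ the bracket in (5) is below 2.3. The corresponding value for a fully converting uniform crystal of length $L_1$ is $\pi^2/4\approx2.47$.

Entanglement is preserved to second order in the loss. Consider any pure joint state of an idler and a signal photon in channel 0. Conversion multiplies the amplitude by $r(x)=\sqrt{\eta(x)}$ and by a fixed spectral phase. The phase is a known local unitary, and we include it in the target state.

Set $r_0=\sqrt{1-\ell}$. Averaging $(r-r_0)(1-r)\ge0$ over the signal spectrum gives $\langle r^2\rangle\le(1+r_0)\langle r\rangle-r_0$. The fidelity conditioned on conversion then satisfies

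$$F=\frac{\langle r\rangle^2}{\langle r^2\rangle}\ge\frac{4r_0}{(1+r_0)^2}=1-\frac{\ell^2}{(1+r_0)^4}. \tag{9}$$

For the first row of Table I, $1-F<4\times10^{-7}$.

## V. CONCLUSION AND DISCUSSION

At every walk-off $N/\Delta$ and every channel width, the least error of a traveling-wave SFG demultiplexer lies between $e_N$ and $2e_N$. A single crystal with a single pump frequency achieves the upper value or better.

We report no experiment or simulation, and the figures above are internal efficiencies, not directly comparable with measured device efficiencies. The design analysis omits propagation loss, higher-order dispersion, poling errors and pump-induced noise. The peak coupling, which sets the pump power, is proved finite, but we have not minimized it. Resonating the signal or the sum-frequency wave extends the memory beyond $\beta L$. Part (i) does not cover such devices, and they remain useful on grids too fine for a single pass. The exact optimum within the factor of two remains open.

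## APPENDIX A: PROOF OF THE LOWER BOUND

**Averaging over time.** In Eq. (1) the signal stays at fixed $t$ and the sum-frequency wave drifts at the rate $\beta$. Each term of the convergent Dyson series thus delays light by an amount in $[0,\tau]$. Hence $Q=G^\dagger G$ satisfies $0\le Q\le1$, and $\langle f,Qh\rangle=0$ whenever the supports of $f$ and $h$ are more than $\tau$ apart. We use only these two properties, and both survive the addition of propagation loss.

Let $U_t$ denote time translation. The averages $(2t_0)^{-1}\int_{-t_0}^{t_0}U_t^\dagger QU_t\,dt$ have a weak limit point as $t_0\to\infty$. The limit commutes with translations, so it multiplies the spectrum by a function $\bar\eta$ with $0\le\bar\eta\le1$. Its time kernel is supported in $[-\tau,\tau]$. By the Paley–Wiener–Schwartz theorem, $\bar\eta(x)$ is entire of exponential type at most $2N$.

Translations preserve each channel. Therefore $\bar\eta\ge1-\ell$ on channel 0 and $\bar\eta\le\chi_n$ on channel $n$.

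**Folding the grid.** Assume $E<\infty$, and for $|x|\le\theta$ define

$$\bar A(x)=\sum_n(-1)^n\bar\eta(x+n\pi).$$

First replace $\bar\eta(x)$ by $\bar\eta(x)\sin^2(\delta x)/(\delta x)^2$ with $0<\delta<\frac12$. This function is $O(x^{-2})$ and has type less than $2N+1$. By Poisson summation, its alternating sum is a trigonometric polynomial with only odd harmonics, of degree at most $2N-1$.

Now let $\delta\to0$. The sums converge because $\sum\chi_n<\infty$, and these polynomials form a finite-dimensional space. So $\bar A$ is such a polynomial too. Its even part equals $P(\cos x)$, with $P$ odd and of degree at most $2N-1$.

On $[c,1]$ we have

$$1-\ell-\sum_{n\text{ odd}}\chi_n\ \le\ P\ \le\ 1+\sum_{n\ne0\text{ even}}\chi_n.$$

These limits differ by $E$, and the upper one is at least 1. Dividing $P$ by the upper limit gives a competitor in (3) with error at most $E$. This proves (i). ∎

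**Finitely many channels.** Suppose only the channels $|n|\le M$ are counted, with $M\ge4$. Put $\rho=\pi M/2$ and $s=\lfloor\rho/e\rfloor$. Let $h$ be the probability density proportional to $[\sin(y/s)/(y/s)]^{2s}$, and let

$$w(x)=\int_{|y-x|<\rho+\pi/2}h(y)\,dy.$$

Then $0\le w\le1$ and $w$ has type 2. The normalizing integral of $h$ exceeds 1, so the mass of $h$ outside $[-\rho',\rho']$ is at most $2s^{2s}\rho'^{\,1-2s}/(2s-1)$.

With $\rho'=\rho$ this bounds $1-w$ on channel 0. With $\rho'=\rho+(|n|-M-1)\pi$ it bounds $w$ on channel $n$ for $|n|>M$. These bounds sum to $O(e^{-2s})=O(e^{-M})$. Applying the folding argument to $w\bar\eta$ gives

$$\ell+\sum_{0<|n|\le M}\chi_n\ge e_{N+1}-Ce^{-M}$$

with an absolute constant $C$. The limit therefore persists on a finite grid once $M$ exceeds $\ln(1/e_{N+1})$ by a constant.

## APPENDIX B: LOSS AND CROSSTALK OF THE DESIGN

**Nodes.** The functions $y,y^3,\dots,y^{2N-1}$ form a Chebyshev system on $[c,1]$. The minimizer $p$ therefore alternates between $1-e_N$ and 1 at $N+1$ points.

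The even polynomial $p'$ has at most $N-1$ positive zeros. So both endpoints are alternation points, and the interior ones exhaust the positive zeros of $p'$. Consequently $p$ increases on $[0,c]$, it has a minimum over $[c,1]$ at $y=c$, and $0\le p\le1$ on $[0,1]$.

Counting the maxima shows that $1-p(\cos x)$ has $N$ distinct zeros in $(-\theta,\theta)$, each at least double. They form a symmetric set, which includes 0 when $N$ is odd.

**Integral representation.** Equations (B1)–(B4) hold for any $N$ distinct symmetric nodes in $(-\pi/2,\pi/2)$.

The function $T=S^2$ is even and $\pi$-periodic. Equation (8) says that $\eta=TR$, where $R$ is the sum of the principal parts of $1/T$ at the nodes. The rational function $R$ is even and $O(x^{-2})$. Thus $\eta$ is even, entire of type $2N$, and $O(x^{-2})$ on the real line.

Define

$$W(v)=\frac1{T(\pi/2+iv)}=\prod_j(\cosh v-\sin x_j)^{-2},\qquad g(u)=\frac1{2\pi}\int_{\mathbb R}\frac{u\,W(v)}{u^2+v^2}\,dv.$$

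Pairing $x_j$ with $-x_j$ shows that $W\ge\operatorname{sech}^{2N}v$. It also shows that $W=D(v)\operatorname{sech}^2v$, with $D$ positive, even and nonincreasing in $|v|$. The substitution $v=ut$ then shows that the odd function $g$ is positive and decreasing for $u>0$.

Integrate $1/[T(y)(x-y)]$ in $y$ around the strip $|\operatorname{Re}y|<\pi/2$, where the nodes are the only zeros of $T$. For real $x\ne\pm\pi/2$, the residue theorem gives

$$\eta(x)=\mathbf 1_{|x|<\pi/2}+T(x)\big[g(x-\pi/2)-g(x+\pi/2)\big]. \tag{B1}$$

Hence $\eta\ge0$ for $|x|>\pi/2$. The sum over translates telescopes:

$$\sum_n\eta(x+n\pi)=1. \tag{B2}$$

From here on take $|x|<\pi/2$. Let $A(x)=\sum_n(-1)^n\eta(x+n\pi)$ and $\varepsilon=1-A$. Equation (B1) and the identity $\sum_n(-1)^n/(\zeta+n\pi)=1/\sin\zeta$ give

$$1-\eta(x)=\frac{T(x)}{2\pi}\int WK_1\,dv,\qquad\varepsilon(x)=\frac{T(x)}{\pi}\int WK_2\,dv. \tag{B3}$$

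With $u=\pi/2-x$, the kernels are

$$K_1=\frac{\pi[u(\pi-u)+v^2]}{(u^2+v^2)\,[(\pi-u)^2+v^2]},\qquad K_2=\frac{\cos x\cosh v}{\cos^2x+\sinh^2v}.$$

Equation (B2) also gives

$$\sum_{n\text{ odd}}\eta(x+n\pi)=\frac{\varepsilon(x)}2. \tag{B4}$$

By Poisson summation, $A$ is an odd polynomial in $\cos x$ of degree at most $2N-1$. Since $\int K_2\,dv=\pi$, we have $0\le\varepsilon\le T(x)W(0)$.

To prove the second relation in (6), choose the nodes so that $S$ is proportional to $C_N(\sin x/\sin\theta)$, where $C_N$ is the Chebyshev polynomial. Then $A$ is a competitor in (3), and

$$e_N\le C_N(1/\sin\theta)^{-2}\le4q^{2N}.$$

Now return to the nodes of $p$. The difference $A(x)-p(\cos x)$ has double zeros at every $x_j$ and $x_j+\pi$. That makes $4N$ zeros per period for a trigonometric polynomial of degree at most $2N-1$, so the difference vanishes identically. Thus

$$\varepsilon(x)=1-p(\cos x)\le1,\qquad\varepsilon(x)\le e_N\ \text{ for }|x|\le\theta. \tag{B5}$$

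**Loss.** We first show that $K_1/K_2$ increases with $V=v^2$. The denominator of $K_2$ is $|\sin(u+iv)|^2$. The product formulas for the sine and hyperbolic cosine give

$$\frac{d}{dV}\ln\frac{K_1}{K_2}=\frac1{u(\pi-u)+V}+\sum_{n\ne0,1}\frac1{(u-n\pi)^2+V}-\sum_{m\ge1}\frac1{(m-\frac12)^2\pi^2+V}.$$

The first term is at least the $m=1$ term, because $u(\pi-u)\le\pi^2/4$. For $m\ge2$, the terms $n=m$ and $n=1-m$ involve the distances $(m-\frac12)\pi\pm x$. One of them is therefore at least the $m$th term. So the derivative is positive.

Apply Chebyshev's integral inequality, with weight $K_2\operatorname{sech}^2v$ on $v>0$, to the nonincreasing function $D$ and the increasing function $K_1/K_2$:

$$\frac{\int WK_1\,dv}{\int WK_2\,dv}\le\frac{\int K_1\operatorname{sech}^2v\,dv}{\int K_2\operatorname{sech}^2v\,dv}=\frac{2(1-\sin^2x/x^2)}{1-\cos x}\le\frac43.$$

The equality is (B3) for $N=1$, where $\eta=\sin^2x/x^2$ and $A=\cos x$. The last step follows from the Taylor bound

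$$\frac{3\sin^2x}{x^2}-1-2\cos x\ge x^4\Big(\frac1{20}-\frac{x^2}{105}\Big)\ge0.$$

We conclude that

$$0\le1-\eta(x)\le\tfrac23\varepsilon(x). \tag{B6}$$

With (B5), this gives $\ell\le2e_N/3$, and also $\eta\ge1/3$ for $|x|<\pi/2$. Together with (B2) and (B4), it shows that $0\le\eta\le1$ everywhere and that $\eta\le1/2$ outside $[-\pi/2,\pi/2]$.

**Crosstalk.** Equations (B4) and (B5) give $\chi_{\pm1}\le e_N/2$.

For the other channels put $\mu=\int W\,dv$. Both $D$ and $K_2$ are nonincreasing in $|v|$. The case $N=1$ of (B3) gives $\int K_2\operatorname{sech}^2v\,dv=\pi/(1+\cos x)$. Chebyshev's inequality with weight $\operatorname{sech}^2v$ therefore yields

$$\varepsilon(x)\ge\frac{\mu\,T(x)}{2(1+\cos x)}. \tag{B7}$$

Since $|\partial_u[u/(u^2+v^2)]|\le u^{-2}$, Eqs. (B1) and (B7) give, with $X=|x+n\pi|$ and $n\ne0$,

$$\eta(x+n\pi)\le\frac{\mu\,T(x)}{2(X^2-\pi^2/4)}\le\frac{1+\cos x}{X^2-\pi^2/4}\,\varepsilon(x).$$

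For $|n|\ge2$ we have

$$X^2-\frac{\pi^2}4\ge(4n^2-1)\Big(\frac{\pi^2}4-\frac{4\pi|x|}{15}\Big).$$

On $[0,\pi/2]$ the concave function $\cos x+4\pi x/15$ lies below its tangent at $x=1$. It is thus less than $1.4$, and $1.4<\pi^2/4-1$. Hence $\eta(x+n\pi)\le\varepsilon(x)/(4n^2-1)$, which completes (4).

Finally, $\sum_{|n|\ge2}(4n^2-1)^{-1}=\frac13$, so $E\le(\frac23+1+\frac13)e_N=2e_N$. ∎

## APPENDIX C: CONSTRUCTION OF THE COUPLING PROFILE

In this appendix $z$ is measured in units of $L_1/2$. The crystal then has length $\Lambda=2N$ and coupling $k=\kappa L_1/2$. At a fixed frequency, Eq. (1) becomes

$$a'=-kb,\qquad b'=ka+ixb,\qquad(a,b)|_{z=0}=(1,0). \tag{C1}$$

We first find output amplitudes with $|b_0|^2=\eta$ and $|a_0|^2=1-\eta$, and then recover $k$ by layer peeling.

**Converted amplitude.** Let $\Omega=\prod_j(x-x_j)$. The polynomial $R\Omega^2$ is even, nonnegative and of degree at most $2N-2$. It therefore equals $|Y(ix)|^2$ for a real polynomial $Y$ of degree at most $N-1$. Set

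$$b_0(x)=e^{iNx}S(x)\,Y(ix)/\Omega(x).$$

The factor $e^{iNx}S(x)$ is a polynomial of degree $2N$ in $e^{ix}$ that vanishes at each node. Expand $Y(ix)/\Omega(x)$ in partial fractions and use

$$\frac{e^{im(x-x_j)}-1}{x-x_j}=i\int_0^me^{it(x-x_j)}\,dt.$$

This gives $b_0=\int_0^\Lambda\gamma_0(t)e^{ixt}dt$ with $\gamma_0$ piecewise continuous. The function $\gamma_0$ is real because $b_0(-x)=\overline{b_0(x)}$.

**Transmitted amplitude.** The function $-\ln(1-\eta)$ is nonnegative, has only finitely many logarithmic singularities, and is $O(x^{-2})$. It belongs to $L^1\cap L^2$. Define

$$\sigma(t)=-\frac1{2\pi}\int\ln(1-\eta)\,e^{-ixt}dx,\qquad I=\sigma(0),\qquad a_0(x)=\exp\Big[-\int_0^\infty\sigma(t)e^{ixt}dt\Big].$$

Then $a_0$ is an outer function in the upper half-plane, with $|a_0|^2=1-\eta$ on the real line. The integral in the exponent lies in the Hardy space $H^2$ and has nonnegative real part, so $a_0-1\in H^2$.

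Expanding the exponential in convolution powers of the bounded continuous function $\sigma$ gives $a_0=1+\int_0^\infty\alpha_0(t)e^{ixt}dt$. Here $\alpha_0$ is real and continuous, and $\alpha_0(0)=-I$.

On the real line, $e^{i\Lambda x}\bar a_0=e^{i\Lambda x}(1-\eta)/a_0$. The right side is an $H^\infty$ function divided by an outer function, and it has bounded boundary values. By Smirnov's theorem it lies in $H^\infty$. This forces $\alpha_0(t)=0$ for $t>\Lambda$.

**Layer peeling.** On the triangle $0\le t\le z\le\Lambda$, consider

$$\begin{aligned}\alpha(z,t)&=\alpha_0(t)+\int_z^\Lambda k(y)\,\gamma(y,t)\,dy,\\ \gamma(z,t)&=\gamma_0(t+\Lambda-z)-\int_z^\Lambda k(y)\,\alpha(y,t+y-z)\,dy,\\ k(z)&=\gamma(z,0).\end{aligned}\tag{C2}$$

Picard iteration gives a real solution for $z$ near $\Lambda$, with $\alpha$ and $\gamma-\gamma_0(t+\Lambda-z)$ continuous. The solution continues toward smaller $z$ as long as it stays bounded. By Gronwall's inequality, it is enough to bound $\int_z^\Lambda|k|$.

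Put

$$a=1+\int_0^z\alpha\,e^{ixt}dt,\qquad b=\int_0^z\gamma\,e^{ixt}dt,\qquad d(z)=\alpha(z,z).$$

Differentiation gives $a'=-kb+d\,e^{ixz}$ and $b'=ka+ixb$. Since $|a_0|^2+|b_0|^2=1$,

$$1-|a(z)|^2-|b(z)|^2=2\int_z^\Lambda d(y)\operatorname{Re}\big[\bar a(y)e^{ixy}\big]dy.$$

The left side is the Fourier transform of a function supported in $[-z,z]$. Comparing the two sides at times $t\in(z,\Lambda)$ gives

$$d(t)+\int_t^\Lambda d(y)\,\alpha(y,y-t)\,dy=0.$$

This homogeneous Volterra equation has only the solution $d=0$. So $(a,b)$ obeys the differential equations in (C1), and $|a|^2+|b|^2=1$.

Transform the last identity to the time domain and let $t\to0^+$. This gives $\alpha(z,0)=-\int_0^z(\alpha^2+\gamma^2)\,dt\le0$. The first line of (C2) at $t=0$ then gives

$$\int_z^\Lambda k^2\,dy=I+\alpha(z,0)\le I.$$

This bounds $\int|k|$, so the solution extends to $z=0$, where $(a,b)=(1,0)$. We have found a bounded, real, piecewise continuous $k$ whose conversion efficiency is exactly (8). With Appendix B, this proves (ii). Moreover $\alpha(0,0)=0$, so $\int_0^\Lambda k^2=I$, the usual trace formula [11].

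**Mean-square coupling.** For $|x|<\pi/2$, Eqs. (B2), (B4) and (B7) give $1-\eta\ge\varepsilon/2\ge\mu T/8$. Also

$$\mu\ge\int\operatorname{sech}^{2N}v\,dv\ge\int e^{-Nv^2}dv=\sqrt{\pi/N}.$$

For every node, $\int_{-\pi/2}^{\pi/2}\ln|\sin x-\sin x_j|\,dx=-\pi\ln2$. The interval $|x|<\pi/2$ therefore contributes at most $2\pi N\ln2+\pi\ln(8\sqrt{N/\pi})$ to $2\pi I$.

Outside this interval $\eta\le1/2$, so $-\ln(1-\eta)\le\eta\ln4$. Equation (B2) gives $\int\eta\,dx=\pi$, so this region contributes at most $\pi\ln4$. In physical units $L^{-1}\int\kappa^2dz=2I/(NL_1^2)$, and (5) follows. ∎

## APPENDIX D: BOUNDS FOR EXISTING DESIGNS

**Uniform crystal.** Let $K=\kappa L$, and allow any real $N=L/L_1>0$. The response is $\eta=K^2\sin^2\phi/\phi^2$ with $\phi(x)=\sqrt{K^2+N^2x^2}$. For $\phi\ge K$ we have $|d\eta/d\phi|\le3$.

If $E<1/2$, then $\eta(0)-\eta(\pi)>1/2$, so $\phi(\pi)-\phi(0)>1/6$. Convexity gives $\phi(\pi+\theta)-\phi(\pi)>\theta/6\pi$. Thus $\sin^2\phi\ge c_1\theta^2$ somewhere in channel 1, and

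$$\chi_1\ge\frac{c_2\theta^2K^2}{K^2+N^2},\qquad\ell\ge\frac{N^2\theta^2}{K^2+N^2\theta^2}\ge\frac{c_3\theta^2N^2}{K^2+N^2},$$

with absolute constants $c_i>0$. Adding these gives $E\ge\min(c_2,c_3)\,\theta^2$.

**Single resonance.** Let $\eta=\eta_0\Gamma^2/(\Gamma^2+\nu^2)$ with $\eta_0\le1$. Take $\nu_1=B/2$ and $\nu_2=\Delta-B/2$. Since $(\Gamma^2+\nu_1^2)(\Gamma^2+\nu_2^2)\ge\Gamma^2(\nu_1+\nu_2)^2$,

$$E\ge1-\eta(\nu_1)+\eta(\nu_2)\ge1-\frac{\nu_2-\nu_1}{\nu_2+\nu_1}=\frac B\Delta.$$

**Continuous stop band.** Suppose a response of type $2N$ satisfies $\eta\le\epsilon$ for all $|x|\ge\pi-\theta$. We may replace it by its even part. The function $u\mapsto\eta\big(\sqrt{(\pi-\theta)^2+u^2}\big)$ is then entire of type $2N$, and it is bounded by $\epsilon$ for real $u$. The Phragmén–Lindelöf inequality at $u=i(\pi-\theta)$ gives $1-\ell\le\eta(0)\le\epsilon\,e^{2\pi N}$. The comparison in Sec. IV follows because $q<e^{-\pi}$ when $B/\Delta<0.054$.
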